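\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\newtheorem{satz}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{bemerk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\iR}{\mathbb{R}}
\newcommand{\iN}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator*{\av}{av}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\begin{center}
{\bf\Large The optimal modulus of continuity in the time-fractional Stefan problem with measurable coefficients}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.5em}
\begin{abstract}
We study bounded weak solutions of $\partial_t^\alpha(u-u_0)-\mathrm{div}(A(t,x)\nabla\varphi(u))=f$, $0<\alpha<1$, where $A$ is only measurable in time and space and $\varphi$ is a nonlinearity of two-phase Stefan type. We prove that the temperature $\varphi(u)$ has the modulus of continuity $\exp(-c|\log r|^{1/2})$ and that, in three or more dimensions, this is optimal up to the value of $c$. In particular, the De Giorgi--Nash theorem does not extend to degenerate subdiffusion. H\"older continuity fails for coefficients arbitrarily close to the identity, also for some $C^1$ nonlinearities covered by the existence theory of Wittbold, Wolejko and Zacher. For the piecewise linear Stefan nonlinearity we deduce $L_1$-contraction and uniqueness, with no additional time regularity of the coefficients or the solutions.
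\end{abstract}

\section{Introduction}
Fix $\alpha\in(0,1)$, $T>0$ and a bounded domain $\Omega\subset\iR^d$. The subject of this paper is the equation
\begin{equation}\label{eq}
\partial_t\big(k\ast[u-u_0]\big)-\mathrm{div}\big(A(t,x)\nabla\varphi(u)\big)=f\quad\mbox{in }\Omega_T:=(0,T)\times\Omega .
\end{equation}
Here $\ast$ is convolution in time and $k(t)=t^{-\alpha}/\Gamma(1-\alpha)$, so the first term is the Caputo derivative of order $\alpha$. The kernel $l(t)=t^{\alpha-1}/\Gamma(\alpha)$ satisfies $k\ast l=1$. Our hypotheses, with some $\nu\in(0,1]$, are the following.
\begin{itemize}
\item[{\bf (HA)}] $A$ is measurable, $|A|\le1/\nu$, and $(A\xi|\xi)\ge\nu|\xi|^2$ for all $\xi\in\iR^d$.
\item[{\bf (Hd)}] $u_0\in L_\infty(\Omega)$ and $f\in L_\infty(\Omega_T)$.
\item[{\bf (H$\varphi$)}] $\varphi:\iR\to\iR$ is Lipschitz, it is constant on a compact interval, and $\nu\le\varphi'\le1/\nu$ a.e.\ outside this interval.
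\end{itemize}
The matrix $A$ need not be symmetric. A {\em bounded weak solution} is a function $u\in L_\infty(\Omega_T)$ with $\varphi(u)\in L_2((0,T);H^1(\Omega))$ that satisfies \eqref{eq} in the sense of distributions. No boundary condition is imposed unless we say so.

Under (H$\varphi$), equation \eqref{eq} is the enthalpy form of a two-phase {\em Stefan problem with memory}. The enthalpy is $u$, the temperature is $\varphi(u)$, and the length of the flat interval is the latent heat. For such models, and for explicit solutions in one dimension, see \cite{VFG,RT,KR}.

Wittbold, Wolejko and Zacher \cite{WWZ} constructed bounded weak solutions of the Dirichlet problem for \eqref{eq} under (HA). They allow general kernels and nondecreasing $\varphi\in C^1(\iR)$, which may be flat on intervals. It is natural to ask how regular such solutions are, and whether they are unique.

If $\varphi'$ is bounded above and away from zero, solutions are H\"older continuous by Zacher's De Giorgi--Nash theorem \cite{ZH}; see also \cite{ZW,ACV1,KRZ}. H\"older estimates for power nonlinearities combined with nonlocal diffusion are given in \cite{ACV2,DNA}. Smoothing effects for time-fractional porous medium equations are proved in \cite{BGI}, where higher regularity is posed as a question. For $\alpha=1$, continuity of the temperature goes back to \cite{CF,CE,DB}; see \cite{GL} for several phases. The moduli obtained in \cite{CF,BKU} for $d\ge3$ are negative powers of $|\log r|$, and logarithmic rates do occur for melting balls of ice \cite{HV}. We know of no published continuity result under (HA) and (H$\varphi$) for $\alpha<1$.

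Uniqueness is shown in \cite{WWZ} only among solutions whose fractional time derivative is integrable, and the contraction principle in \cite{SW} builds on this. The authors of \cite{WWZ} point out that the extra property is hard to verify and may require time regularity of $A$. The uniqueness theorems in \cite{Aka,BGI,KK} concern operators that do not depend on time.

We prove three theorems. The principal one, Theorem \ref{main}, gives the interior estimate
\begin{equation}\label{mod}
\osc_{Q_r}\varphi(u)\le C\exp\big(-c\,|\log r|^{1/2}\big)
\end{equation}
on small cylinders of radius $r$ and height $r^{2/\alpha}$, with constants independent of the latent heat. This modulus decays faster than every power of $1/|\log r|$, but more slowly than every power of $r$. The second, Theorem \ref{example}, shows that \eqref{mod} is optimal for $d\ge3$, even for scalar coefficients uniformly close to $1$. It also gives solutions in the class of \cite{WWZ} whose temperature is not H\"older continuous. The third, Theorem \ref{contr}, uses the continuity of the temperature to remove the extra regularity assumption from the contraction estimate of \cite{WWZ} when $\varphi$ is linear in each phase.

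Let us explain \eqref{mod}. Where the temperature has oscillation $\omega$, the latent heat has relative size $L\sim1/\omega$. The classical arguments reduce the oscillation by a fraction that deteriorates with $L$. We reduce it by a {\em fixed} fraction, at the price of shrinking the cylinder by a power of $L$. Then $j$ steps lead to a radius $e^{-Cj^2}$, which is \eqref{mod}. The gain comes from the memory, since ice that has melted keeps acting as a heat sink. If the temperature is nearly maximal at some point, this sink has small Newtonian potential there. We deduce that most nearby points are free of ice for half of the time, on each of about $\log L$ time scales. The remaining ice then decays geometrically from scale to scale, and the minimum of the temperature rises.

Our positive results use that the equation is uniformly parabolic in each phase. We do not decide continuity for every nonlinearity admitted in \cite{WWZ}, nor the optimality of \eqref{mod} for $d\le2$.

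Section \ref{Prelim} contains notation, the weak Harnack inequality and an entropy inequality. In Section \ref{Lin} we prove three estimates for the linear operator. The reduction of oscillation is carried out in Section \ref{Red} and iterated in Section \ref{Mod}. Section \ref{Ex} gives the counterexample, and Section \ref{Uni} treats uniqueness.

\section{Preliminaries}\label{Prelim}
Suprema, infima and oscillations are essential ones. We write $\av_Ew$ for the mean of $w$ over $E$, and $s_\pm=\max\{\pm s,0\}$. Let
\[
Q_r(t_0,x_0)=(t_0-r^{2/\alpha},t_0)\times B_r(x_0),\qquad Q_r=Q_r(0,0).
\]
A number is {\em dyadic} if it is an integer power of $2$. Constants $c,C>0$ depend only on $d,\alpha,\nu$ unless stated otherwise. Where necessary, $A$ is extended by the identity matrix.

Put $K=-k'$. For a bounded function $w$ on $(-\infty,t_2)\times D$ we consider the distribution
\[
\cB w(t)=\int_0^\infty\big(w(t)-w(t-s)\big)K(s)\,ds .
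\]
This means $\langle\cB w,\chi\rangle=\iint w\,\cB^*\chi$ with $\cB^*\chi(t)=\int_0^\infty(\chi(t)-\chi(t+s))K(s)\,ds$. We set
\[
\cA w=-\mathrm{div}(A\nabla w),\qquad \cL=\cB+\cA,\qquad (K\ast w)(t)=\int_0^\infty K(s)w(t-s)\,ds .
\]
The values of $w$ before the time interval under consideration are its {\em history}. Histories are always bounded. If $u$ is given the history $u_0$, then \eqref{eq} reads $\cB u+\cA\varphi(u)=f$. If $w=0$ for $t>t_1$, then
\begin{equation}\label{hist}
\cB w=-K\ast w,\qquad |K\ast w|\le k(t-t_1)\sup|w|\qquad\mbox{for }t>t_1 .
\end{equation}
So a change of history only adds such a term to the right-hand side.

A {\em cut-off of size $\tau$} is a Lipschitz function $\theta:(-\infty,0]\to[0,1]$ with $|\theta'|\le C/\tau$ that vanishes for $t\le-C\tau$. It is extended by zero to $t>0$. Then $\cB^*\theta=0$ to the right of its support, and
\begin{equation}\label{cut}
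-\cB^*\theta(t)\le C\tau(\tau+|t|)^{-1-\alpha},\quad t<0 .
\end{equation}
The bound persists if $\theta$ is multiplied by a nonincreasing function with values in $[0,1]$. By approximation, we may therefore use test functions with $\theta(0)\ne0$.

We next recall the linear theory on a bounded cylinder $Q=I\times D$, $I=(t_1,t_2)$. Let
\[
\cW(Q)=L_2(I;H^1(D))\cap H^{\alpha/2}(I;L_2(D)),\qquad \cV(Q)=\cW(Q)\cap L_2(I;H^1_0(D)).
\]
Since $\alpha/2<1/2$, extension by zero in time is bounded and $C_0^\infty(Q)$ is dense in $\cV(Q)$. For $w\in\cW(Q)$ with any history, $\cL w\in\cV(Q)'$. The symbol of $\cB$ is $(i\xi)^\alpha$. Hence, on $\cV(Q)$ with zero history, the form $\langle\cL w,\psi\rangle$ is bounded and coercive with respect to
\[
[w]^2=|\nabla w|_{L_2}^2+\big||\partial_t|^{\alpha/2}w\big|_{L_2(\iR\times D)}^2,
\]
with constants independent of $Q$. The Lax--Milgram lemma gives the inverse $\cL^{-1}:\cV(Q)'\to\cV(Q)$, with zero history. The adjoint $\cL^*$ has the same form as $\cL$ after time reversal.

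The pairing $\langle\cB w,\psi\rangle$ is the limit, as $h\to0$, of the integrals in which $K$ is replaced by $K1_{(h,\infty)}$. This gives $\langle\cL w,w_+\rangle\ge\langle\cL w_+,w_+\rangle$, and thus the {\em comparison principle}: if $w\in\cW(Q)$ has nonpositive history, $w_+\in\cV(Q)$ and $\cL w\le0$, then $w\le0$. In particular $\cL^{-1}$ preserves order, and
\begin{equation}\label{one}
\cL^{-1}1\le(t-t_1)^\alpha/\Gamma(1+\alpha).
\end{equation}
A nonnegative $m\in\cV(Q)'$ is a Radon measure. If $\psi\in\cV(Q)$ and $0\le\psi\le\chi$ with $\chi$ Lipschitz, then $\langle m,\psi\rangle\le\int\chi\,dm$. This follows by truncating smooth approximations of $\psi$ at $0$ and at $\chi$.

\begin{satz}[{\cite[Theorem 1.1]{ZW}}]\label{WH}
Let $\lambda,r>0$, $\tau=\lambda r^{2/\alpha}$ and $\varepsilon\ge0$. Let $w\ge0$ be bounded on $(-\infty,0)\times B_{4r}$, with $w\in L_2((-\tau,0);H^1(B_{4r}))$ and $\cL w\ge-\varepsilon$ in $(-\tau,0)\times B_{4r}$. Then
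\[
\av_{(-\tau,-3\tau/4)\times B_r}w\le C_\lambda\Big(\inf_{(-\tau/4,0)\times B_r}w+\varepsilon r^2\Big),\qquad C_\lambda=C(d,\alpha,\nu,\lambda)\ge1 .
\]
\end{satz}
The cited theorem gives this for zero history and $\varepsilon=0$. To reduce to that case, discard the history, which preserves the inequality by \eqref{hist}, and add $\varepsilon(t+\tau)_+^\alpha/\Gamma(1+\alpha)$.

The next lemma is the convexity inequality used in \cite{WWZ}, with the remainder kept. The regularization in its proof is that of \cite{ZB}.

\begin{lemma}\label{ent}
Let $\varphi$ and $F$ be Lipschitz and nondecreasing, $H'=F$ and $\Psi'=F\circ\varphi$. Let $u$ be bounded, $v=\varphi(u)\in L_2(I;H^1(D))$, and $\cB u+\cA v=f\in L_\infty(Q)$. Then, in the sense of distributions,
\[
\cB\Psi(u)+\cA H(v)+F'(v)(A\nabla v|\nabla v)+\cR\le fF(v)\quad\mbox{in }Q,
\]
where
\[
\cR(t)=\int_0^\infty\Big(\Psi(u(t-s))-\Psi(u(t))-\Psi'(u(t))\big[u(t-s)-u(t)\big]\Big)K(s)\,ds\ge0 .
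\]
If $F(v)\in L_2(I;H^1_0(D))$, the test functions need not vanish near $\partial D$.
\end{lemma}
\begin{proof}
Let $k_n=k\ast h_n$ be the kernels of the Yosida approximation, where $h_n\ast g\to g$ in $L_p$ for $p<\infty$; see \cite[Section 2]{WWZ}. Here $k_n(t)=nE_\alpha(-nt^\alpha)$ is convex, decreases to zero, and converges to $k$. Hence $K_n=-k_n'$ converges to $K$ pointwise and in $L_1((s,\infty))$ for every $s>0$. Let $\cB_n$ be the operator with kernel $K_n$, and let $\bar u=u1_{\{t<t_1\}}$. Convolving the equation on $I$ with $h_n$ gives
\[
\cB_nu=h_n\ast\big(1_I(f-\cA v+K\ast\bar u)\big)-K_n\ast\bar u .
\]
This tends to $f-\cA v$ in $L_2(I;H^{-1}(D))+L_{1,loc}(I;L_2(D))$. On the other hand $F(v)\cB_nu=\cB_n\Psi(u)+\cR_n$ pointwise, where $\cR_n$ is formed with $K_n$. Multiply by a nonnegative test function, let $n\to\infty$, and apply Fatou's lemma to $\cR_n$.
\end{proof}
If $\Psi'$ has Lipschitz constant $\Lambda$, then
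\begin{equation}\label{rem}
\cR(t)\ge\frac1{2\Lambda}\int_0^\infty\big|F(v(t))-F(v(t-s))\big|^2K(s)\,ds .
\end{equation}
Thus $F(v)\in\cW((t_1',t_2)\times D')$ whenever $t_1'>t_1$ and $D'\Subset D$.

\section{Estimates for the linear operator}\label{Lin}
In this section and the next, $d\ge3$. We use the cylinders
\[
Q_r^-=(-4r^{2/\alpha},-3r^{2/\alpha})\times B_r,\qquad Q_r'=(-7r^{2/\alpha},-6r^{2/\alpha})\times B_r .
\]
For dyadic $r$ the sets $Q_r'$ are disjoint.

\begin{lemma}\label{decay}
There is $\gamma=\gamma(d,\alpha,\nu)\in(0,1]$ with the following property. Let $0\le w\le1$ on $(-\infty,0)\times B_1$, $\nabla w\in L_2(Q_1)$, and $\cL w\le\varepsilon$ in $Q_1$. Suppose that $w$ vanishes on at least half of $Q_r^-$ for every dyadic $r\in[r_1,1/4]$. Then $w\le C(r^\gamma+\varepsilon)$ in $Q_r$ for all $r\in[r_1,1]$.
\end{lemma}
\begin{proof}
Let $M_i=(1-1/(4C_4))^i$ for $i\in\mathbb Z$, and let $\sigma\le1/8$ be dyadic. Suppose that $w\le M_j$ in $Q_{\sigma^j}$ for $0\le j\le i$, that $M_i\ge\varepsilon$, and that $r:=\sigma^{i+1}\ge r_1$. The function $\tilde w=\min\{w,M_i\}$ equals $w$ in $Q_{\sigma^i}$. By \eqref{hist},
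\[
\cL\tilde w=\cL w+K\ast(w-\tilde w)\le\varepsilon+C\sum_{j\ge0}M_{i-j-1}\sigma^{-2(i-j)}\le CM_i\sigma^{-2i}\quad\mbox{in }Q_{4r}.
\]
Theorem \ref{WH}, applied to $M_i-\tilde w$, gives $M_i/2\le C_4\inf_{Q_r}(M_i-w)+C\sigma^2M_i$. Fix $\sigma$ with $C\sigma^2\le1/4$. Then $w\le M_{i+1}$ in $Q_r$. The claim follows by induction, with $\sigma^\gamma=M_1$.
\end{proof}

The next two lemmas are counterparts of the elliptic potential estimates in \cite{LSW,KM}.

\begin{lemma}\label{lower}
Let $w\in\cW(Q_1)$ and its history be nonnegative. Suppose that $\cL w\ge\mu-\varepsilon$ in $Q_1$, where $0\le\mu\in L_1(Q_1)$. Then for $0<\rho\le1/4$,
\[
\sum_{r\in[\rho,1/4]\ \mathrm{dyadic}}r^2\av_{Q_r'}\mu\le C\big(\inf_{Q_\rho}w+\varepsilon\big).
\]
\end{lemma}
\begin{proof}
By truncation we may assume that $\mu$ is bounded. On $Q_1$ let $p_r=\cL^{-1}(\mu1_{Q_r'})$ and $\psi_r=(\cL^*)^{-1}1_{Q_r^-}$. Choose $\chi\in C_0^\infty(Q_r^-)$ with $\iint\chi\ge c|Q_r|$ and $[\chi]^2\le Cr^{-2}|Q_r|$. Then
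\[
c|Q_r|\le\langle\cL\chi,\psi_r\rangle\le C[\chi][\psi_r],\qquad [\psi_r]^2\le C\iint_{Q_r^-}\psi_r .
\]
So $\av_{Q_r^-}\psi_r\ge cr^2$. Theorem \ref{WH} with time reversed gives $\psi_r\ge cr^2$ in $Q_r'$. Applying it once more, now to $p_r$, we find
\[
C_4\inf_{Q_\rho}p_r\ge\av_{Q_r^-}p_r=\av_{Q_r'}\mu\psi_r\ge cr^2\av_{Q_r'}\mu .
\]
Finally, $\sum_rp_r\le w+C\varepsilon$ by comparison and \eqref{one}.
\end{proof}

\begin{lemma}\label{upper}
Let $Q=I\times D$ with a ball $D$, let $0\le m\in\cV(Q)'$, and let $p=\cL^{-1}m$. Then $\iint_Qp\le C|I|^\alpha m(Q)$ and
\begin{equation}\label{green}
\int_Ip(t,x)\,dt\le C\int_Q|x-z|^{2-d}\,dm(t,z)\quad\mbox{for a.a. }x\in D .
\end{equation}
The constant does not depend on $Q$.
\end{lemma}
\begin{proof}
The first bound is dual to \eqref{one}. For the second, let $g=h^{-d}1_{B_h}(x)$, and for $R=2^jh$, $j\ge2$, let $\psi_R=\cL^{-1}g$ on $I\times B_R$, extended by zero. We claim that
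\begin{equation}\label{psi}
\psi_R(t,x)\le C(h+|x|)^{2-d}.
\end{equation}
By translation, time reversal and comparison, the same bound then holds for $\cL^*$ on $Q$, with any centre. Pairing with $m$ and letting $h\to0$ gives \eqref{green}.

We use the following scalar principle. Let $Y\ge0$ be bounded with zero history, and let $\cB Y+G(Y)\le G(Y_0)$ on $I$, with $G$ continuous and nondecreasing and $Y_0\ge0$. Then $Y\le Y_0$. Indeed, mollification and convexity give $\cB\big((Y-Y_0)_+^2\big)\le0$. So $k\ast(Y-Y_0)_+^2$ is nonincreasing, and it vanishes at $t_1$.

Write $\psi=\psi_R$ and $\lambda=R^{2-d}$. Apply Lemma \ref{ent} with $\varphi=\mathrm{id}$ and $F(s)=1-(\lambda/s)^{2/d}$ for $s>\lambda$, $F=0$ otherwise. Put $Y=\int\Psi(\psi)\,dx$, where $\Psi(0)=0$. With $b=(d-2)/(2d)$, Sobolev's inequality gives
\[
\int F'(\psi)|\nabla\psi|^2=c\lambda^{2/d}\int|\nabla(\psi^b-\lambda^b)_+|^2\ge c\lambda^{2/d}\Big(\int_{\{\psi>2\lambda\}}\psi\Big)^{2b}.
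\]
Since $\Psi(s)\le s$ for $s\ge0$, we obtain $\cB Y+c\lambda^{2/d}(Y-2\lambda|B_R|)_+^{2b}\le C$. Hence $Y\le CR^2$. As $s\le2\lambda+C\Psi(s)$, it follows that
\begin{equation}\label{mass}
\sup_t\int\psi_R\,dx\le CR^2 .
\end{equation}

Now let $z=(\psi-s)_+$ with $s\ge0$, let $\eta\in C_0^\infty(\iR^d)$, and put $Y=\int z^2\eta^2\,dx$. By Lemma \ref{ent},
\[
\cB Y+c\int|\nabla(z\eta)|^2\le C\int\big(z^2|\nabla\eta|^2+gz\eta^2\big).
\]
The gradient term is at least $cS^{-2/d}Y$, where $S=\sup_t|\{z(t,\cdot)\eta\ne0\}|$. The scalar principle yields
\[
\sup_t\int z^2\eta^2\le CS^{2/d}\sup_t\int\big(z^2|\nabla\eta|^2+gz\eta^2\big).
\]
This is the inequality behind the elliptic local maximum estimate, with $\sup_t$ in front of each term. De Giorgi's iteration and the usual interpolation from $L_2$ to $L_1$ therefore give
\[
\sup_{I\times B_r(x)}\psi\le Cr^{-d}\sup_t\int_{B_{2r}(x)}\psi+Cr^2\sup_{B_{2r}(x)}g .
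\]
Take $r=R/8$ and use \eqref{mass}. We get $\psi_R\le CR^{2-d}$ for $|x|\ge R/2$, and everywhere if $R=4h$. By comparison, $\psi_{2R}\le\psi_R+CR^{2-d}$. Summing over $R$ proves \eqref{psi}.
\end{proof}

\section{Reduction of the oscillation}\label{Red}
For $\ell\ge0$ let $\varphi_\ell(s)=s_+-(s+\ell)_-$. Let $L\ge16$ be dyadic and $0<\varepsilon\le1$. A function $u$ on $(-\infty,0)\times B_2$ is called an {\em $(L,\varepsilon)$-solution} if, for some $\ell\le L$, the function $v=\varphi_\ell(u)$ satisfies $|v|\le1$ on $(-\infty,0)\times B_2$, $\nabla v\in L_2(Q_2)$, and
\[
\cB u+\cA v=f\quad\mbox{in }Q_2,\qquad|f|\le\varepsilon .
\]
Any $A$ with (HA) is allowed. The class is preserved by the rescaling $u(r^{2/\alpha}t,rx)$ for $r\le1$. We decompose
\[
u=y-q-W,\qquad y=v_+,\quad q=v_-,\quad 0\le W\le L .
\]
The function $W$ measures the amount of ice. It vanishes where $y>0$.

Lemma \ref{ent} with $F(s)=2s_+$ and with $F(s)=-2s_-$ shows that $y,q\in\cW(Q_1)$ and
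\begin{equation}\label{sq}
\cL(y^2)+\mu\le2\varepsilon,\qquad\cL(q^2)+2\nu|\nabla q|^2\le2\varepsilon,
\end{equation}
where
\[
\mu:=2\nu|\nabla y|^2+2y\,(K\ast W).
\]
The last term comes from $\cR$, since for $\Psi(u)=u_+^2$ the bracket in $\cR$ equals $(y(t-s)-y(t))^2+2y(t)u_-(t-s)$. Taking $F(s)=\pm\min\{s_\pm/h,1\}$ and letting $h\to0$, we also get $\cL y\le\varepsilon$ and $\cL q\le\varepsilon$. The equation says that $\cB W=\cL y-\cL q-f$. Therefore
\begin{equation}\label{bal}
m:=\varepsilon-\cL y\ge0,\qquad e:=2\varepsilon-\cL q\ge0,\qquad m+\cB W\le e .
\end{equation}

Suppose now that $\sup_{Q_\rho}v>1-\delta$ and $\varepsilon\le\delta<1$. We apply Theorem \ref{WH}, with $\lambda=4$ and $\lambda=8$, and Lemma \ref{lower} to $1-y^2$. With $r$ running through the dyadic numbers in $[\rho,1/4]$, this gives
\begin{equation}\label{hot}
\av_{Q_r^-\cup Q_r'}(1-y^2)\le C\delta,\qquad\sum_r\kappa_r\le C\delta,\quad\mbox{where }\kappa_r:=r^2\av_{Q_r'}\mu .
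\end{equation}

We need a De Giorgi lemma of the kind used in \cite{DB}, with polynomial dependence on $L$.

\begin{lemma}\label{DG}
There is $N=N(d,\alpha)$, and for each $\lambda\in(0,1]$ there is $c_\lambda=c(d,\alpha,\nu,\lambda)>0$, such that every $(L,1)$-solution with $|\{v<\lambda\}\cap Q_1|\le c_\lambda L^{-N}$ satisfies $v\ge\lambda/2$ in $Q_{1/2}$.
\end{lemma}
\begin{proof}
Let $r_j=(1+2^{-j})/2$, $\lambda_j=\lambda r_j$, $t_j=-r_j^{2/\alpha}$ and $E_j=\{v<\lambda_j\}\cap Q_{r_j}$. Replace $u$ by $1$ for $t<t_j$. By \eqref{hist}, the new right-hand side is bounded by $C^{j+1}L$ for $t>(t_j+t_{j+1})/2$. On this time interval apply Lemma \ref{ent} with $F(s)=-(\lambda_j-s)_+$ and $\Psi(1)=0$. Then $0\le\Psi(u)\le CL1_{\{v<\lambda_j\}}$, and $\Psi(u)=0$ for $t<t_j$. Test with a function $\theta(t)\eta(x)^2$ that equals $1$ on $Q_{r_{j+1}}$, where $\eta\in C_0^\infty(B_{r_j})$. In view of \eqref{rem},
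\[
|(\lambda_j-v)_+|^2_{\cW(Q_{r_{j+1}})}\le C^{j+1}L|E_j| .
\]
By Sobolev's inequalities in $t$ and in $x$, $\cW$ embeds into $L_\sigma$ for some $\sigma>2$. Hence $|E_{j+1}|^{2/\sigma}\le C^{j+1}\lambda^{-2}L|E_j|$. So $|E_j|\to0$ under the stated condition, with $N=\sigma/(\sigma-2)$.
\end{proof}

The main step concerns solutions with a very small negative part.

\begin{prop}\label{key}
There are $\delta\in(0,1)$, $n,n'\in\iN$ and $L_0$, depending only on $d,\alpha,\nu$, with the following property. Let $L\ge L_0$, $\rho=L^{-n-2}$ and $\varepsilon=L^{-n'}$. If an $(L,\varepsilon)$-solution satisfies
\begin{equation}\label{smallq}
q(t,x)\le\varepsilon(1+|t|)^{\alpha/2}\quad\mbox{on }(-\infty,0)\times B_2
\end{equation}
and $\sup_{Q_\rho}v>1-\delta$, then $v\ge\delta$ in $Q_\rho$.
\end{prop}
\begin{proof}
Put $d_*=d+2/\alpha$, $r_1=L^{-n}$ and $r_*=r_1/L$. We fix $n$, and then $n'$, such that
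\begin{equation}\label{choice}
Lr_1^\gamma\le L^{-N-1},\qquad Lr_*^{-d_*}\varepsilon^{1/4}\le L^{-N-1}.
\end{equation}
The number $\delta$ will be small, and $L_0\ge1/\delta$ will be large. The constants below depend on neither. Note that \eqref{hot} is available.

{\em Step 1: the measure $e$ is small.} Test the second inequality in \eqref{sq} with a function $\theta(t)\eta(x)^2$ that equals $1$ on $Q_1$. By \eqref{cut}, \eqref{smallq} and $q^2\le q$, we get $\iint\theta\eta^2|\nabla q|^2\le C\varepsilon$. Testing the definition of $e$ with the same function gives
\[
e(Q_1)\le C\varepsilon^{1/2}.
\]
By Chebyshev's inequality, the set
\[
X=\Big\{x\in B_{r_*}:\ \int_{Q_1}|x-z|^{2-d}\,de(t,z)>\varepsilon^{1/4}\Big\}
\]
therefore has measure at most $C\varepsilon^{1/4}$.

{\em Step 2: the memory controls earlier melting.} Let $r\in[r_1,1/4]$ be dyadic, $\tau=r^{2/\alpha}$ and $I_r=(-7\tau,-3\tau)$. We claim that
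\begin{equation}\label{melt}
m(I_r\times B_{s/2})\le C\tau s^{d-2}\kappa_s+C\varepsilon^{1/2}\quad\mbox{for all dyadic }s\in[\rho,r/2].
\end{equation}
By \eqref{hot} and Chebyshev's inequality there is $t_s\in(-7s^{2/\alpha},-6s^{2/\alpha})$ with
\[
\int_{B_s}\mu(t_s,x)\,dx\le Cs^{d-2}\kappa_s,\qquad\av_{B_s}\big(1-y(t_s,\cdot)^2\big)\le C\delta .
\]
Observe that $t_s>-2\tau$. For small $\delta$ the function $\zeta=(1-2y(t_s,\cdot))_+$ vanishes on half of $B_s$. Let $\eta\in C_0^\infty(B_s)$ be a standard cut-off equal to $1$ on $B_{s/2}$, and put $\xi=\zeta\eta$. Poincar\'e's inequality gives
\[
\int\big(|\nabla\xi|^2+s^{-2}\xi^2\big)\le C\int_{B_s}|\nabla y(t_s,x)|^2\,dx\le Cs^{d-2}\kappa_s .
\]
Let $\theta$ be a cut-off of size $\tau$ that is supported in $[-8\tau,-2\tau]$ and equals $1$ on $I_r$. We use $\eta^2\le2\xi^2+2(1-\zeta)^2\eta^2$ and estimate the two parts separately.

Testing the first inequality in \eqref{sq} with $\theta\xi^2$ gives
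\[
\iint\theta\xi^2|\nabla y|^2\le C\tau\int\big(|\nabla\xi|^2+r^{-2}\xi^2\big).
\]
Hence, by the definition of $m$ and \eqref{cut},
\[
\langle m,\theta\xi^2\rangle=\iint\big(\varepsilon\theta\xi^2-y\xi^2\cB^*\theta-2\theta\xi(A\nabla y|\nabla\xi)\big)\le C\tau s^{d-2}\kappa_s .
\]
For the other part we use \eqref{bal}. We have $\cB^*\theta=0$ for $t\ge-2\tau$, and $-\cB^*\theta(t)\le C\tau K(t_s-t)$ for $t<-2\tau$. Moreover $(1-\zeta)^2\le\min\{1,2y(t_s,\cdot)\}$. Thus
\[
\langle m,\theta(1-\zeta)^2\eta^2\rangle\le e(Q_1)+C\tau\int_{B_s}y(t_s,x)(K\ast W)(t_s,x)\,dx\le C\varepsilon^{1/2}+C\tau s^{d-2}\kappa_s .
\]
This proves \eqref{melt}.

{\em Step 3: most points are often free of ice.} Keep $r$ as in Step 2, and let $p=\cL^{-1}m$ on $I_r\times B_{r/4}$. Then $y+p\ge0$ solves $\cL(y+p)=\varepsilon$ there, and it is bounded by comparison. For small $\delta$, \eqref{hot} shows that its mean over $(-7\tau,-6\tau)\times B_{r/16}$ is at least $1/2$. By Theorem \ref{WH},
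\begin{equation}\label{c0}
y+p\ge c_0\quad\mbox{in }J_r\times B_{r/16},\qquad J_r:=(-4\tau,-3\tau),
\end{equation}
with $c_0=c_0(d,\alpha,\nu)\in(0,1]$.

Let $x\in B_{r_*}\setminus X$. We split the integral in \eqref{green} at $|z|=2r_*$. On the annuli $s/4\le|z|<s/2$, with dyadic $s\in[8r_*,r/2]$, we use \eqref{melt} and \eqref{hot}. On $B_{2r_*}$ we use \eqref{bal} and $W\le L$. They show that the spatial marginal of $\theta m$ is at most $CL\tau r^{-2}\,dz$ plus the spatial marginal of $e|_{Q_1}$. For a.a.\ such $x$ we obtain
\[
\av_{J_r}p(\cdot,x)\le C\big(\delta+\tau^{-1}r_*^{2-d}\varepsilon^{1/2}+Lr_*^2r^{-2}+\tau^{-1}\varepsilon^{1/4}\big)\le C(\delta+L^{-1}),
\]
by \eqref{choice}. We require the right-hand side to be at most $c_0/2$. Then \eqref{c0} gives $y(\cdot,x)>0$, and hence $W(\cdot,x)=0$, on at least half of $J_r$. This holds for every dyadic $r\in[r_1,1/4]$.

{\em Step 4: the ice decays.} By \eqref{bal}, $\cB W\le e$ in $Q_1$. Disintegrate $e$ with respect to $x$. Since $W$ is bounded, we may discard the part of $e$ that lies over a Lebesgue null set in $x$. So for a.a.\ $x$ we have $\cB W(\cdot,x)\le e_x$ on $(-1,0)$, with measures $e_x\ge0$ whose total masses have integral at most $e(Q_1)$. Put $E(\cdot,x)=l\ast e_x$, with $E=0$ for $t<-1$. Then
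\[
E\ge0,\qquad\iint_{Q_1}E\le C\varepsilon^{1/2},\qquad\cB(W-E)(\cdot,x)\le0\quad\mbox{on }(-1,0).
\]
By mollification in time and convexity, $w=(W-E)_+(\cdot,x)/L$ also satisfies $\cB w\le0$. We regard $w$ as a function that is constant in space. For $x\in B_{r_*}\setminus X$, Step 3 allows us to apply Lemma \ref{decay} with right-hand side zero. It gives
\begin{equation}\label{ice}
W(t,x)\le CL\big(r_1+|t|^{\alpha/2}\big)^\gamma+E(t,x)+L1_X(x),\qquad t<0,\ x\in B_{r_*}.
\end{equation}

{\em Step 5: conclusion.} Now let $\tau=r_*^{2/\alpha}$, $Q=(-4\tau,0)\times B_{r_*/2}$, and $p=\cL^{-1}m$ on $Q$. By \eqref{bal} and \eqref{cut},
\[
m(Q)\le e(Q_1)+C\tau\int_{B_{r_*}}\int_{-\infty}^0(\tau+|t|)^{-1-\alpha}\,W\,dt\,dx .
\]
Insert \eqref{ice}, and use Lemma \ref{upper} and \eqref{choice}. The result is
\[
\av_Qp\le Cr_*^{2-d_*}m(Q)\le C\big(Lr_1^\gamma+Lr_*^{-d_*}\varepsilon^{1/4}\big)\le CL^{-N-1}.
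\]
As in \eqref{c0}, now using \eqref{hot} on $Q_{r_*}^-$, we have $y+p\ge c_0$ in $Q_{r_*/8}$ after decreasing $c_0$. So the set $\{v<c_0/2\}$ has density at most $CL^{-N-1}$ in this cylinder. For large $L_0$, Lemma \ref{DG} applies after rescaling and gives $v\ge c_0/4$ in $Q_{r_*/16}\supset Q_\rho$. It remains to require $\delta\le c_0/4$.
\end{proof}

Assumption \eqref{smallq} can be removed by shrinking the cylinder by another power of $L$.

\begin{prop}\label{alt}
There are $\delta\in(0,1)$, $n_0\ge2$ and $L_0$, depending only on $d,\alpha,\nu$, such that for $L\ge L_0$ every $(L,L^{-n_0})$-solution satisfies $v\le1-\delta$ in $Q_{L^{-n_0}}$ or $v\ge\delta$ in $Q_{L^{-n_0}}$.
\end{prop}
\begin{proof}
Take $\delta,n,\rho,\varepsilon$ from Proposition \ref{key}; its proof allows $\delta$ to be as small as we wish. Let $r_0=L^{-n''}$ and $n_0=n''+n+2$, so that $L^{-n_0}=\rho r_0$. Suppose that the first alternative fails. By \eqref{hot}, $q$ vanishes on half of $Q_r^-$ for every dyadic $r\in[r_0,1/4]$. Lemma \ref{decay} gives $q\le Cr^\gamma$ in $Q_r$ for $r\in[r_0,1]$. After rescaling by $r_0$, we thus have $q\le Cr_0^\gamma(1+|t|)^{\alpha/2}$ on $(-\infty,0)\times B_2$. Fix $n''$ so that $Cr_0^\gamma\le\varepsilon$. Then Proposition \ref{key} gives the second alternative.
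\end{proof}

\section{The modulus of continuity}\label{Mod}
We can now state and prove the principal result.

\begin{satz}\label{main}
Let $d\ge1$, assume (HA), (Hd) and (H$\varphi$), and let $u$ be a bounded weak solution of \eqref{eq}. Then $\varphi(u)$ has a continuous representative on $(0,T]\times\Omega$. If $Q_R(t_0,x_0)\subset\Omega_T$ and $0<r\le R$, then
\[
\osc_{Q_r(t_0,x_0)}\varphi(u)\le CM\exp\Big(-c\sqrt{\log(R/r)}\Big),\qquad M=|u|_{L_\infty}+|u_0|_{L_\infty}+R^2|f|_{L_\infty},
\]
where $c,C>0$ depend only on $d$, $\alpha$ and $\nu$.
\end{satz}
\begin{proof}
Adding dummy variables, we may assume that $d\ge3$. We translate and rescale so that the cylinder is $Q_1$. After changing $\varphi$ outside $[-M,M]$, the flat interval, possibly a point, lies in $[-M,M]$. After adding a constant to $u$ and $u_0$, we have $\varphi=\Theta\circ\varphi_\ell$ with $\nu\le\Theta'\le1/\nu$. The factor $\Theta'(\varphi_\ell(u))$ can be absorbed into $A$. So it suffices to treat $v=\varphi_\ell(u)$, with $\ell$, $|f|$ and $|u|$, history included, at most $2M$.

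Suppose that $a\le v\le b$ in $Q_r$, where $0<\omega:=b-a\le4M$. Replacing $u$ by $-\ell-u$ if necessary, we may assume that $a+b\ge0$. Then $b-a_+\ge\omega/2$. Let $L$ be the smallest dyadic number with $L\ge L_0+4M/\omega$. Define
\[
\tilde u=\frac{u-a_+}{b-a_+}\quad\mbox{in }Q_r,
\]
with zero history, and put $\tilde\ell=\ell/(b-a_+)\le L$. Whether $a>0$ or $a\le0$, we have
\[
\tilde v:=\varphi_{\tilde\ell}(\tilde u)=\frac{v-a_+}{b-a_+}\in[-1,1]\quad\mbox{in }Q_r .
\]
By \eqref{hist}, $|\cB\tilde u+\cA\tilde v|\le CLr^{-2}$ in $Q_{r/2}$. If $L_0$ is large, rescaling by $L^{-n_0}r$ therefore produces an $(L,L^{-n_0})$-solution. By Proposition \ref{alt}, the values of $v$ in $Q_{L^{-2n_0}r}$ lie in an interval of length $(1-\delta/2)\omega$.

We iterate this with $\omega_j=4M(1-\delta/2)^j$, starting from radius $r_0=1$. In step $j$ we have $\log L\le C(j+1)$. Hence $\osc_{Q_{r_j}}v\le\omega_j$ with $\log(1/r_j)\le Cj^2$. This is the asserted estimate, and continuity follows.
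\end{proof}

\section{Optimality and failure of H\"older continuity}\label{Ex}
In the next theorem, the case $\beta=1$ satisfies (H$\varphi$), and for $\beta<1$ the nonlinearity is $C^1$.

\begin{satz}\label{example}
Let $d\ge3$, $\beta\in(\alpha,1]$, $\varphi(s)=s_+^{1/\beta}-(s+1)_-^{1/\beta}$ and $\varepsilon\in(0,1)$. There are $T>0$, a ball $\Omega$ centred at $0$, a measurable function $a$ with $|a-1|\le\varepsilon$, and a bounded weak solution $u$ of \eqref{eq} with $A=a\,\mathrm{Id}$, $u_0=-1$ and $f=0$, with the following property. The function $v=\varphi(u)$ is continuous on $(0,T)\times\Omega$, and along a sequence $(s_j,x_j)\to(T,0)$,
\[
v(s_j,x_j)-v(s_j,0)\ge c\exp\big(-C\,|\log|x_j||^{1/2}\big),
\]
with $c,C>0$ independent of $j$.
\end{satz}
\begin{proof}
We melt a ball of ice in stages. Each stage heats only a neighbourhood of the centre, and the coefficient is read off from the flux. All functions are radial, $r=|x|$, and until the last line the constants depend only on $d,\alpha,\beta$. For small $\delta>0$ and $j\ge1$ put
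\[
\omega_j=\delta^{j/\beta},\qquad T_j^\alpha=\delta^{j^2/4},\qquad\rho_j^2=\omega_jT_j^\alpha,\qquad t_j=\sum_{i<j}T_i,\qquad T=\lim_{j\to\infty}t_j .
\]
We may assume that $T-t_j\le2T_j$, $\rho_{j+1}\le\rho_j/4$ and $\rho_1<1/2$. Let $\Omega=B_{\rho_1}$.

{\em Step 1: a single stage.} Fix $\zeta\in C^\infty(\iR)$ with $\zeta=1$ on $(-\infty,0]$, $\zeta=0$ on $[1,\infty)$ and $\zeta'<0$ in between. Put
\[
R_j(t)=\rho_{j+1}+(\rho_j-\rho_{j+1})\,\zeta\Big(\frac{t-t_j}{T_j}\Big),\qquad\chi_j=1_{\{R_j(t)<r<\rho_j\}} .
\]
For $\rho_{j+1}<r<\rho_j$ define the melting time $\tau(r)$ by $R_j(\tau(r))=r$. On this annulus $\cB\chi_j=k(t-\tau(r))1_{\{t>\tau(r)\}}$, and elsewhere $\cB\chi_j=0$. The radial solution of $\Delta w_j=\chi_j$ that vanishes at the origin is
\[
w_j=Z(R_j(t),r)-Z(\rho_j,r),\qquad Z(\rho,r)=\frac1d\int_0^r(s^d-\rho^d)_+\,s^{1-d}\,ds .
\]
The function $Z$ is $C^{1,1}$ in $\rho$. Since $d\ge3$, we have $0\le-Z_\rho\le C\rho$ and $|Z_{\rho\rho}|\le C$. So $\partial_tw_j\ge0$ is supported in $t_j\le t\le t_{j+1}$, and $|\partial_t^iw_j|\le C\rho_j^2T_j^{-i}$ for $i=1,2$. Therefore $v_j:=\cB w_j=k\ast\partial_tw_j$ satisfies
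\begin{equation}\label{vj}
0\le v_j\le C\omega_j,\qquad|\partial_tv_j|\le C\omega_j/T_j,\qquad v_j=0\ \mbox{ if }t\le t_j\mbox{ or }r\le R_j(t).
\end{equation}
Its flux is
\[
F_j:=r^{d-1}\partial_rv_j=\int_0^rs^{d-1}\cB\chi_j\,ds\ge0 .
\]
We have $F_j\le k\ast|\partial_tR_j^d|/d$. Also $\cB\chi_j\ge k(2T_j)$ for $\rho_j/4<r<\rho_j$ and $t_{j+1}\le t<T$. Hence
\begin{equation}\label{Fj}
F_j\le C\omega_j\rho_j^{d-2}\ \mbox{ everywhere},\qquad F_j\ge c\,\omega_j\rho_j^{d-2}\ \mbox{ for }r\ge\rho_j/2,\ t_{j+1}\le t<T .
\end{equation}

{\em Step 2: superposition.} Let $\eta$ be smooth, $0\le\eta\le1$, with $\eta=1$ on $[0,1/2]$ and $\eta=0$ on $[1,\infty)$. Put $\eta_1=1$ and $\eta_j=\eta(r/\rho_{j-1})$ for $j\ge2$. Define
\[
v=\sum_j\eta_jv_j,\qquad u=v^\beta-1+\sum_j\chi_j,\qquad F=\sum_jF_j .
\]
The sums are locally finite for $t<T$. For $t\le\tau(r)$ we have $v=0$ and $u=-1$, and for $t>\tau(r)$ we have $u=v^\beta$. Thus $v=\varphi(u)$. Next,
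\[
r^{d-1}\partial_rv-F=\sum_{j\ge2}\big((\eta_j-1)F_j+r^{d-1}\eta_j'v_j\big).
\]
The $j$-th term vanishes unless $t>t_j$ and $r>\rho_{j-1}/2$. There its modulus is at most $C\omega_j\rho_{j-1}^{d-2}\le C\delta F_{j-1}$, by \eqref{vj} and \eqref{Fj}. So
\begin{equation}\label{grad}
|r^{d-1}\partial_rv-F|\le C\delta F .
\end{equation}

For $\rho_{i+1}<r<\rho_i$, only $j=i$ and $j=i+1$ contribute to $v$. By \eqref{vj},
\[
|v^\beta(t,r)-v^\beta(t-s,r)|\le C\sum_{j=i,i+1}\omega_j^\beta\min\{1,s/T_j\}^\beta .
\]
Since $\beta>\alpha$, it follows that
\[
|\cB(v^\beta)|\le C\sum_{j=i,i+1}\omega_j^\beta T_j^{-\alpha}=C\big(\delta^i+\delta^{i/2+3/4}\big)T_i^{-\alpha}\le C\delta\,k(t-\tau(r))
\]
for $\tau(r)<t<T$. For earlier times $\cB(v^\beta)=0$. Consequently
\begin{equation}\label{flux}
|J-F|\le C\delta F,\qquad\mbox{where }J:=\int_0^rs^{d-1}\cB u\,ds .
\end{equation}

{\em Step 3: the coefficient.} Set $a=J/(r^{d-1}\partial_rv)$ where $F>0$, and $a=1$ elsewhere. By \eqref{grad} and \eqref{flux}, $|a-1|\le\varepsilon$ for small $\delta$, and
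\[
\mathrm{div}(a\nabla v)=r^{1-d}\partial_rJ=\cB u .
\]
The function $v$ is bounded and $0\le r^{d-1}\partial_rv\le C$. So $\int_\Omega|\nabla v|^2\,dx\le C$ for all $t<T$, and $u$ is a bounded weak solution.

Finally, let $s_j=t_{j+1}$ and $|x_j|=\rho_j$. Then $v(s_j,0)=0$, while \eqref{Fj} gives
\[
v(s_j,x_j)\ge\int_{\rho_j/2}^{\rho_j}r^{1-d}F_j(s_j,r)\,dr\ge c\,\delta^{j/\beta}.
\]
Since $|\log\rho_j|\ge j^2|\log\delta|/8$, the assertion follows.
\end{proof}

\begin{bemerk}{\em
For $\beta<1$ the example fits the exact setting of \cite{WWZ}. For $\rho_1\le r<1$ put
\[
v=\eta(r)v_1+1-\eta(r),\qquad u=v^\beta,\qquad u_0=(1-\eta(r))^\beta,\qquad a(t,r)=a(t,\rho_1).
\]
Both $v$ and $a\partial_rv$ are continuous across $r=\rho_1$. The equation then holds in $(0,T)\times B_1$, with a bounded $f$ that vanishes for $r<\rho_1$. The function $u-1$ solves the homogeneous Dirichlet problem with the nonlinearity $\varphi(\cdot+1)-1$, which satisfies condition (H'$\varphi$) of \cite{WWZ}.}
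\end{bemerk}

\section{$L_1$-contraction and uniqueness}\label{Uni}
The argument for \eqref{bal} shows that each phase solves a linear equation with a measure on the right. Together with Theorem \ref{main}, this replaces the integrability of $\cB u$ assumed in \cite[Theorem 7.1]{WWZ}. We use Kato's inequality for measures; compare \cite{BP} for the Laplacian.

\begin{satz}\label{contr}
Assume (HA), and let $\varphi(s)=\kappa_1s_+-\kappa_2(s+\ell)_-$ with $\kappa_1,\kappa_2>0$ and $\ell\ge0$. For $j=1,2$ let $u_j$ be a bounded weak solution of \eqref{eq} with bounded data $u_{0,j}$, $f_j$ and with $\varphi(u_j)\in L_2((0,T);H^1_0(\Omega))$. Then for a.a.\ $t\in(0,T)$,
\[
|(u_1-u_2)_+(t)|_{L_1(\Omega)}\le|(u_{0,1}-u_{0,2})_+|_{L_1(\Omega)}+\big(l\ast|(f_1-f_2)_+|_{L_1(\Omega)}\big)(t).
\]
In particular, the Dirichlet problem has at most one bounded weak solution.
\end{satz}
\begin{proof}
Here constants may depend on the solutions and the data. Let $v_j=\varphi(u_j)$ and $f=f_1-f_2$. Write $u_j=P_j-N_j-W_j$ with $P_j=(u_j)_+$ and $N_j=(u_j+\ell)_-$. Put $\kappa_3=0$ and $\cL_i=\cB+\kappa_i\cA$.

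By Theorem \ref{main}, $P_j$ and $N_j$ are continuous in $\Omega_T$. By Lemma \ref{ent}, they belong to $\cV(I\times\Omega)$ for every $I\Subset(0,T)$. As in \eqref{bal}, $C-\cL_1P_j$ and $C-\cL_2N_j$ are nonnegative measures. The functions
\[
w_1=P_1-P_2,\qquad w_2=N_2-N_1,\qquad w_3=W_2-W_1
\]
add up to $u_1-u_2$, and each of them vanishes or has the sign of $u_1-u_2$. The distributions $\mu_i=\cL_iw_i$ add up to $f$. So all three are Radon measures.

Let $S_h(s)=\min\{s_+/h,1\}$, and let $G_h$ be its primitive with $G_h(0)=0$. Let $w\in\cV(I\times\Omega)$, and let $\chi\ge0$ be smooth with compact support in $I\times\iR^d$. Truncating $K$ and using convexity, we obtain
\begin{equation}\label{kato}
\langle\cL_iw,\chi S_h(w)\rangle\ge\iint G_h(w)\cB^*\chi+\kappa_i\iint S_h(w)(A\nabla w|\nabla\chi).
\end{equation}

{\em Step 1: the interior inequality.} The sets $O_\pm=\{\pm(v_1-v_2)>0\}$ are open. Define $\sigma=1$ on $O_+$ and $\sigma=0$ on $O_-$. On $\{v_1=v_2\}$ let $\sigma$ be the indicator of the positive set in a Hahn decomposition of $\mu_3$. We claim that
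\begin{equation}\label{sign}
\cL_i(w_i)_+\le\sigma\mu_i\quad\mbox{in }\Omega_T,\qquad i=1,2,3 .
\end{equation}

Let $i\le2$ and $\chi\in C_0^\infty(\Omega_T)$. Since $w_i$ is continuous, the left-hand side of \eqref{kato} with $w=w_i$ equals $\int\chi S_h(w_i)\,d\mu_i$. Letting $h\to0$ gives $\cL_i(w_i)_+\le1_{\{w_i>0\}}\mu_i$. The same inequality for $-w_i$ gives $\cL_i(w_i)_+\le1_{\{w_i\ge0\}}\mu_i$. At each point $\sigma$ equals one of these two indicators, so \eqref{sign} follows.

For $i=3$, mollification gives $\cB(w_3)_+\le(\mu_3)_+$. This settles the set $\{v_1=v_2\}$. If a nonnegative function $w$ vanishes in an open set, then $\cB w\le0$ there. Apply this to $(w_3)_+$ in $O_-$ and to $(w_3)_-$ in $O_+$. We get $\cB(w_3)_+\le0$ in $O_-$ and $\cB(w_3)_+\le\mu_3$ in $O_+$, which completes \eqref{sign}.

Summing over $i$ yields
\begin{equation}\label{loc}
\cB(u_1-u_2)_++\cA(v_1-v_2)_+\le f_+\quad\mbox{in }\Omega_T .
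\end{equation}

{\em Step 2: the boundary.} Fix $0\le\theta\in C_0^\infty((0,T))$, and let $\eta\in C_0^\infty(\Omega)$ with $0\le\eta\le1$. For $m=C-\cL_1P_2$, inequality \eqref{kato} gives
\[
\int\theta\eta\,dm\le\big\langle m,\theta\eta+\theta(1-\eta)S_h(P_2)\big\rangle\le C_\theta-\kappa_1\iint\theta\big(1-S_h(P_2)\big)(A\nabla P_2|\nabla\eta),
\]
where $C_\theta$ does not depend on $\eta$ or $h$. The last integral tends to zero as $h\to0$. Hence $\int\theta\,dm<\infty$. Since $\mu_1\le m+C$, inequality \eqref{kato} with $\chi=\theta(1-\eta)$ now shows that
\[
-\kappa_1\iint\theta\,(A\nabla(w_1)_+|\nabla\eta)\le\int\theta(1-\eta)\,dm+C_\theta\int_\Omega(1-\eta)\,dx .
\]
The right-hand side tends to zero as $\eta\uparrow1$. The same argument applies to $w_2$, with $N_1$ in place of $P_2$.

We have $(v_1-v_2)_+=\kappa_1(w_1)_++\kappa_2(w_2)_+$. So we may test \eqref{loc} with $\theta\eta$ and let $\eta\uparrow1$. For $Y=\int_\Omega(u_1-u_2)_+\,dx$ and $g=\int_\Omega f_+\,dx$ we obtain $\cB Y\le g$ on $(0,T)$. The history of $Y$ is the constant $Y_0=|(u_{0,1}-u_{0,2})_+|_{L_1(\Omega)}$. Thus $k\ast(Y-Y_0)-1\ast g$ is continuous, nonincreasing and zero at $t=0$. Convolving its derivative with $l$ gives $Y\le Y_0+l\ast g$.
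\end{proof}

\end{document}
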